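\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Hg}{\mathfrak{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hF}{h_{\mathrm{Fal}}}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{D}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Non-dense subsets in an abelian scheme]
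{Non-dense subsets of varieties\\ in an abelian scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be an abelian scheme over a variety defined over $\Qb$, and let $V\subset\A$ be a variety of dimension $d$ which lies in no proper flat subgroup scheme. We consider the points of $V$ of bounded fibrewise height which are close, in the sense of the height, to some abelian subscheme of codimension at least $d+\delta$. We prove that they are not Zariski dense in $V$. Here $\delta$ is an explicit invariant of $\A$. It has the optimal value $1$ if each simple factor of $\A$ is constant or has real multiplication, and so for all products of elliptic schemes. The height of the base point is unrestricted and $V$ may be degenerate.

If $V$ is non-degenerate, no bound on the height is needed. These are cases, in every dimension, of a common generalization of the Zilber--Pink Conjecture and of the relative Bogomolov Conjecture.
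\end{abstract}

\maketitle

\section{Introduction}

Unless we say otherwise, varieties and points are defined over $\Qb$. Let $\pi:\A\to S$ be an abelian scheme over a smooth irreducible variety. Dimensions and codimensions of abelian schemes are relative to the base. Questions of density are not affected by isogenies, nor by passing to a finite \'etale cover of a dense open subset of $S$. So we assume throughout that
\begin{equation}\label{split}
\A=\B_1^{n_1}\times_S\dots\times_S\B_m^{n_m},
\end{equation}
where the $\B_a$ are principally polarized abelian schemes with a level $3$ structure, whose geometric generic fibres are simple and pairwise non-isogenous.

Let $V\subset\A$ be an irreducible variety which dominates $S$, and let $d$ be its total dimension. We call $V$:
\begin{itemize}
\item \emph{weak-transverse}, if no non-zero homomorphism $\phi:\A\to\B_a$ vanishes on $V$;
\item \emph{transverse}, if $\dim\phi(V)>\dim S$ for every such $\phi$.
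\end{itemize}
If $S$ is a point, this means that $V$ lies in no proper algebraic subgroup, respectively in no translate of one. For subsets $V'\subset V$ and $F\subset\A$ put
$$\Sigma_r(V',F)=V'\cap\bigcup_{\cod B\ge r}(B+F),$$
where $B$ runs over the abelian subschemes of $\A$ and sums are taken in the fibres.

Let $\hat h$ be the fibrewise N\'eron--Tate height of twice the principal polarization, and let $\hF$ be the stable Faltings height. For $x=(x_1,\dots,x_m)\in\A_s$, with $x_a\in\B_{a,s}^{n_a}$, we set
$$\|x\|^2=\sum_{a=1}^m\frac{\hat h(x_a)}{\max(1,\hF(\B_{a,s}))},
\qquad \Oh_\eps=\{x\in\A:\|x\|\le\eps\},\qquad V_K=V\cap\Oh_K .$$
Since $\|x\|^2\le\hat h(x)$, Theorems \ref{main} and \ref{nondeg} below remain true for the semi-norm $\hat h^{1/2}$. Fix sections $\gamma_1,\dots,\gamma_l$ of $\A$. Let $\Gamma$ be the set of the points $y\in\A_s$, for all $s$, which have a positive multiple in the group generated by the $\gamma_i(s)$. We put $\Gamma_\eps=\Gamma+\Oh_\eps$ and
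$$V_{K,\gamma}=\{x\in V_K:\|\gamma_i(\pi x)\|\le K\text{ for all }i\}.$$

We say that $\B_a$ is \emph{tame} if it is constant or has real multiplication, that is, if $\End(\B_a)\otimes\Q$ contains a totally real field of degree $\dim\B_a$. Otherwise it is \emph{wild}. Every elliptic scheme is tame. Define
$$\delta=\max\Big(1,\sum_{\B_a\text{ wild}}\dim\B_a\Big).$$
This number does not depend on the exponents $n_a$. We prove:

\begin{thm}\label{main}
Given $K\ge0$, there is an $\eps>0$ with the following properties.
\begin{enumerate}
\item[i.] For $V$ weak-transverse, $\Sigma_{d+\delta}(V_K,\Oh_\eps)$ is not Zariski dense in $V$.
\item[ii.] For $V$ transverse, $\Sigma_{d+\delta}(V_{K,\gamma},\Gamma_\eps)$ is not Zariski dense in $V$.
\end{enumerate}
In particular, if all factors are tame, this holds for the codimension $d+1$.
\end{thm}

The codimension $d+1$ cannot be lowered, as the torsion values of a section of an elliptic surface show. The theorem is also optimal for a power $\B^n$ of an arbitrary simple $\B$, provided that $\dim\B$ divides $d$, because all codimensions are then multiples of $\dim\B$. The statement one expects in general is:

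\begin{con}\label{conj}
For $V$ weak-transverse, there is an $\eps>0$ such that $\Sigma_{d+1}(V,\Oh_\eps)$ is not Zariski dense in $V$.
\end{con}

With $\eps=0$ this is Pink's conjecture \cite{Pink} for flat subgroup schemes. With $B=0$ as the only subgroup it is the relative Bogomolov Conjecture of Dimitrov, Gao and Habegger \cite{DGH}, which goes back to Zhang \cite{ZICM}.

The bound on the height can be removed under a geometric condition. For an abelian subscheme $H$, let $d(H)$ be the number of moduli of the pairs $(\A_s/H_s,\ x\bmod H_s)$ as $x$ runs over $V$ (see \S\ref{quot}). The condition is
\begin{equation}\label{star}
d(H)\ge\min(d,\cod H)\quad\text{for all abelian subschemes }H\subset\A .
\end{equation}
It holds for all curves if $\A$ has no constant factor.

\begin{thm}\label{nondeg}
Let $V$ be weak-transverse and satisfy \eqref{star}. Let $\delta'$ be the largest dimension of a wild factor, or $1$ if there is none. Then there is an $\eps>0$ such that $\Sigma_{d+\delta'}(V,\Oh_\eps)$ is not Zariski dense in $V$. In particular, Conjecture \ref{conj} holds for $V$ if all factors are tame.
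\end{thm}

Theorem \ref{main} also says something about a single power of an elliptic curve. We embed $E$ as a plane cubic and $E^g$ by the Segre map. Recall that $\|\cdot\|$ is normalized by the height of $E$.

\begin{thm}\label{unif}
Given $g,D,s$ and $K$, there are $\eps>0$ and $\Delta$ with the following property. Let $E$ be an elliptic curve without C.M., let $V\subset E^g$ be transverse of dimension $d$ and of degree at most $D$, and let $\Gamma\subset E^g$ be a group of rank at most $s$. Then $\Sigma_{d+1}(V_K,\Gamma_\eps)$ lies on a hypersurface of degree at most $\Delta$ which does not contain $V$.
\end{thm}

We do not prove Conjecture \ref{conj} in full. For degenerate $V$ the bound $K$ remains. For wild factors the codimension is in general larger than conjectured, so the relative Bogomolov Conjecture for a simple wild scheme is not reached. Moreover, our $\eps$ is not effective.

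\medskip

For $S$ a point and $\A$ a power of an elliptic curve without C.M., Theorem \ref{main} is due to Viada \cite{V1}, with an effective $\eps$. Her proof uses a nearly sharp Bogomolov type bound of Galateau, and in \cite{V2} she reduced the case of an arbitrary abelian variety to such a bound. Habegger and Pila \cite{HP} treated every abelian variety for $\eps=0$. Recently OpenAI \cite{OAI1} proved the Zilber--Pink Conjecture for abelian varieties. The auxiliary sequence theorem of that paper contains the case of Theorem \ref{main} in which $S$ is a point.

In families and for $\eps=0$, the subject starts with Masser and Zannier \cite{MZ} and with Barroero and Capuano \cite{BC}. Gao and Habegger \cite{GH} settled the case of torsion points. Barroero, Capuano, Ge and Tropeano \cite{BCGT} settled the non-degenerate case, using the bounded height theorem of Ge \cite{Ge}. The preprint \cite{OAI2}, which we know only from citations, announces in its title an effective Zilber--Pink theorem for mixed Shimura varieties. We therefore claim no novelty for $\eps=0$. The Zilber--Pink Conjecture concerns exact intersections, and our results are about $\eps>0$.

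For $\eps>0$ in families, the closest results are the following two. DeMarco and Mavraki \cite{DM1,DM2} treated curves in a power of an elliptic surface, and introduced real linear combinations of sections for this purpose. K\"uhne \cite{Ku} proved the relative Bogomolov Conjecture for products of elliptic schemes. The first concerns $d=1$, and the second concerns the single subgroup $B=0$. Theorem \ref{main} deals with all dimensions and all subgroups at once, and it contains K\"uhne's theorem.

\medskip

The proof has two stages. First, infinitely many subgroups are replaced by one limit, a `real subgroup'. If this limit is degenerate on $V$, an Ax--Schanuel theorem provides a quotient in which the dimension of $V$ drops. This use of real homomorphisms comes from Habegger \cite{Hab}, and in families from Ge \cite{Ge}. The descent to a quotient is also used in \cite{OAI1}.

Secondly, in the non-degenerate case we compare the equidistribution measures of several polarizations, as Ullmo \cite{Ull}, Zhang \cite{Zh} and K\"uhne do. To see that the measures differ, we let the monodromy act on the holomorphic variables only, a device used in \cite{ACZ} and \cite{Ku}. We add three points. Translations in a single real factor are enough to separate the measures (Proposition \ref{rigid}). The archimedean place can be chosen so that this factor moves (Lemma \ref{place}). Finally, a suitably reduced codimension survives the descent (Theorem \ref{real}).

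Section 2 collects notation and the theorems we quote. Section 3 divides the proof of Theorem \ref{main} into four steps and carries out the first three. Section 4 contains the last step. Section 5 completes the proof and deduces Theorem \ref{unif}. Theorem \ref{nondeg} is proved in Section 6.

\section{Preliminaries}

\subsection{Pointed families}
A \emph{pointed family} $(X,\A,P)$ consists of a smooth irreducible quasi-projective variety $X$, an abelian scheme $\A\to X$ of the form \eqref{split}, and a section $P$. We write $d=\dim X$ and $g=\dim\A$. Because of the level structure, all endomorphisms of the geometric generic fibre are defined over $X$ (see \cite{Sb}), and isotrivial factors are constant. We say that $P$ is \emph{generating} if $\phi(P)\ne0$ for every non-zero homomorphism $\phi:\A\to\B_a$. Equivalently, $P$ lies in no proper algebraic subgroup of the geometric generic fibre.

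A sequence in $X$ is \emph{generic} if each proper closed subset contains only finitely many of its terms. There are countably many closed subsets over $\Qb$. So, given Zariski dense sets $F_1,F_2,\dots$, there is a generic sequence with $x_n\in F_n$.

Let $h_X\ge1$ be a Weil height for a projective embedding of $X$. By the comparisons of Silverman--Tate \cite{Sil} and of Faltings \cite{Fa}, on a dense open subset of $X$ we have
\begin{equation}\label{compare}
\hat h(P(x))\ll h_X(x),\qquad \max(1,\hF(\B_{a,x}))\ll h_X(x).
\end{equation}

\subsection{Real subgroups}
The algebra $\Rr=\End(\A)\otimes\R$ is semisimple and its Rosati involution $\dagger$ is positive. Hence
$$\Rr=\prod_t\End_{\mathbb K_t}(M_t),$$
where $M_t$ is a positive definite hermitian space over $\mathbb K_t\in\{\R,\C,\mathbb H\}$ and $\dagger$ is the adjoint. Let $|\cdot|$ be the operator norm on $\Rr$. A \emph{projector} is an element $e=e^2=e^\dagger$.

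We call the indices $t$ \emph{types}. Each type belongs to one factor $\B_a$, and we call it constant, tame or wild if $\B_a$ is so. The types of $\B_a$ correspond to the real embeddings of the maximal totally real subfield of the centre of $\End(\B_a)\otimes\Q$. Let $b_t$ be half the rank, on the real homology of a fibre, of the projector onto a line of $M_t$. It does not depend on $n_a$, and
\begin{equation}\label{bt}
\sum_{t\text{ of }\B_a}b_t\le\dim\B_a,\qquad\qquad b_t=1\ \text{ if $t$ is tame and not constant.}
\end{equation}
For the second assertion, note that a totally real field of degree $\dim\B_a$ splits the identity of $\End(\B_a)\otimes\R$ into idempotents of real rank $2$.

\begin{D}
A \emph{real subgroup} $U$ is a family of $\mathbb K_t$-subspaces $U_t\subset M_t$. We denote by $e_U$ the projector with kernel $U$, and we put
$$\cod U=\sum_t b_t\dim(M_t/U_t).$$
We say that $P$ \emph{approaches} $U$ if $\|e_UP(x_n)\|\to0$ for some generic sequence $(x_n)$ in $X$. Here $\Rr$ acts on $\A_x(\Qb)\otimes\R$.
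\end{D}

An abelian subscheme $H$ is the image of an endomorphism. So it defines a real subgroup of the same codimension, again denoted by $H$, and $e_H$ kills the points of $H$.

\begin{lem}\label{norm}\
\begin{enumerate}
\item[i.] For $\phi\in\Rr$ and $y\in\A_x(\Qb)\otimes\R$ we have $\hat h(\phi y)\le|\phi|^2\hat h(y)$ and $\|\phi y\|\le|\phi|\,\|y\|$.
\item[ii.] If $d=0$ and $P$ is generating, then $P$ approaches no $U$ with $\cod U>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The involution $\dagger$ is the adjoint for the N\'eron--Tate pairing, and $|\phi|^2-\phi^\dagger\phi=\psi^\dagger\psi$ for some $\psi\in\Rr$. This gives the first inequality. The second follows because $\Rr$ preserves each $\B_a^{n_a}$.

In ii., the map $\phi\mapsto\phi P$ from $\End(\A)\otimes\Q$ to $\A(\Qb)\otimes\Q$ is injective. It stays injective over $\R$, and $\hat h$ is positive definite on $\A(\Qb)\otimes\R$. So $\|e_UP\|>0$.
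\end{proof}

\subsection{Quotients}\label{quot}
For each abelian subscheme $H$, fix a surjective homomorphism
$$q:\A\to\prod_a\B_a^{n'_a}$$
whose kernel has identity component $H$. The factors with $n'_a>0$, together with the section $qP$, define a classifying morphism $f_H$ from $X$ to a product of fibred powers of universal abelian varieties. We put $d(H)=\dim f_H(X)$.

\begin{lem}\label{descend}
Let $P$ be generating and approach $U$, and let $H\neq\A$. Then there is a pointed family $(X',\A',P')$ with $\dim X'=d(H)$, whose section is generating and approaches a real subgroup $U'$. Its types are the $t$ with $H_t\ne M_t$. They keep the number $b_t$ and the property of being constant, tame or wild, and
$$M'_t/U'_t\simeq M_t/(U_t+H_t).$$
\end{lem}

\begin{proof}
Let $X'$ be the smooth locus of the closure of $f_H(X)$, with the tautological scheme $\A'$ and section $P'$. Homomorphisms of abelian varieties do not change under extensions of algebraically closed fields. So $\A'$ has the form \eqref{split}, its factors have the same endomorphisms as on $X$, and $P'$ is generating.

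The map $q$ identifies $M'_t$ with $M_t/H_t$. Put $U'=q(U)$. Then $e_{U'}q=e_{U'}q\,e_U$, so $\|e_{U'}qP(x)\|\ll\|e_UP(x)\|$. The semi-norm depends only on the polarized fibres, and $f_H$ maps generic sequences to generic sequences.
\end{proof}

\subsection{Betti coordinates}
Fix an embedding $\iota:\Qb\to\C$, and let $\tilde X$ be the universal cover of $X_\iota(\C)$. A symplectic basis of the homology $\Lambda\simeq\Z^{2g}$ of the fibres gives a period map $\tau$ from $\tilde X$ to the Siegel space $\Hg_g$. Let $z:\tilde X\to\C^g$ be a logarithm of $P$, and write $z=a+\tau b$ with $a,b$ real. The map $\beta=(a,b):\tilde X\to\Lambda_\R$ is the Betti map.

Let $E$ be the symplectic form on $\Lambda$, and let $\langle\ ,\ \rangle$ be the bilinear form with $\langle y,y\rangle=\hat h(y)$. For $\alpha=\alpha^\dagger\in\Rr$ we define a function on $X(\Qb)$ and a form on $X_\iota(\C)$ by
$$h_\alpha(x)=\langle\alpha P(x),P(x)\rangle,\qquad
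\omega_\alpha(\xi,\xi')=2E\big(\alpha\,d\beta(\xi),d\beta(\xi')\big).$$
Both are linear in $\alpha$ and are non-negative for $\alpha\ge0$.

Let $e$ be a projector. The space $e\Lambda_\R$ is symplectic, say of dimension $2r$. It is stable under the monodromy and under the complex structure of each fibre. A real symplectic basis of it gives holomorphic maps $\tau_e:\tilde X\to\Hg_r$ and $z_e=a_e+\tau_eb_e:\tilde X\to\C^r$, where $(a_e,b_e)=e\beta$. Then
\begin{equation}\label{betti}
\omega_e=i\,{}^tv_e\wedge(\im\tau_e)^{-1}\bar v_e,\qquad v_e=da_e+\tau_e\,db_e=dz_e-d\tau_e\,b_e .
\end{equation}
So the kernel of $d(e\beta)$ equals the kernel of $\omega_e$, and it is a complex subspace of the tangent space.

\subsection{Adelic line bundles}
Let $k$ be a totally imaginary number field over which the pointed family and its endomorphisms are defined. We use adelic $\Q$-line bundles $\bar L$ on $X$ in the sense of Yuan and Zhang, and we write $\tilde L$ for the geometric part. Arithmetic degrees and volumes are divided by $[k:\Q]$.

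\begin{thm}[Yuan--Zhang, \cite{YZ} \S\S5.2--5.4 and \S\S6.1--6.2]\label{yz}\
\begin{enumerate}
\item[i.] For each positive definite $\alpha=\alpha^\dagger\in\End(\A)\otimes\Q$ there is a nef $\bar L_\alpha$, additive in $\alpha$, with height function $h_\alpha$. For every $\iota$ its curvature is $\omega_\alpha$, and $\vol(\tilde L_\alpha)=\tilde L_\alpha^d=\int_{X_\iota(\C)}\omega_\alpha^d$.
\item[ii.] If $\bar L$ and $\bar N$ are nef, then $\bar L^{d+1}\ge0$ and
$$\vol(\tilde L-\tilde N)\ge\tilde L^d-d\,\tilde L^{d-1}\tilde N,\qquad
\widehat{\vol}(\bar L-\bar N)\ge\bar L^{d+1}-(d+1)\bar L^d\bar N .$$
\item[iii.] If $\vol(\tilde L)>0$, there are $c,c'>0$ with $h_{\bar L}\ge c\,h_X-c'$ on a dense open subset.
\item[iv.] If $\widehat{\vol}(\bar L)>0$, then every generic sequence satisfies
$$\liminf h_{\bar L}(x_n)\ge\frac{\widehat{\vol}(\bar L)}{(d+1)\vol(\tilde L)} .$$
\end{enumerate}
\end{thm}

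The bundle in i. is the pull-back by $P$ of the invariant extension of the symmetric rigidified bundle attached to $\alpha$. For real $\alpha\ge0$ we put
$$\deg\alpha=\int_{X_\iota(\C)}\omega_\alpha^d .$$
By i., this is a polynomial function of $\alpha$ which does not depend on $\iota$.

\subsection{Functional transcendence}
Let $u:\C^g\times\Hg_g\to\mathfrak A_g$ be the uniformization of the universal abelian variety of level $3$. We identify its source with $\R^{2g}\times\Hg_g$ by the Betti coordinates, and we write $A_\tau$ for the fibre over $\tau$. An irreducible algebraic subset of the source is \emph{bi-algebraic} if its image is algebraic.

\begin{thm}[Gao, \cite{G1} and \cite{G2} \S\S4--5]\label{gao}
Let $\tilde Z$ be a connected complex submanifold of $\C^g\times\Hg_g$, and let $\tilde Z^{\rm bi}$ be the smallest bi-algebraic set containing it. Then
$$\dim u(\tilde Z)^{\rm Zar}+\dim\tilde Z^{\rm Zar}\ge\dim\tilde Z^{\rm bi}+\dim\tilde Z .$$
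Moreover $\tilde Z^{\rm bi}=(\beta_0+W)\times\mathcal D$, where $W\subset\R^{2g}$ is, for every $\tau\in\mathcal D$, the real homology of an abelian subvariety $H_\tau\subset A_\tau$. There is an isotrivial family of abelian subvarieties $C_\tau\subset A_\tau$, $\tau\in\mathcal D$, such that the point with coordinates $\beta_0$ lies in $H_\tau+C_\tau$ up to torsion.
\end{thm}

The fundamental group of $X_\iota(\C)$ acts on $(z,\tau)$ through a homomorphism $\rho$ to $\Lambda\rtimes\Sp(\Lambda)$.

\begin{thm}[Andr\'e \cite{An}]\label{andre}
If $P$ is generating, then the Zariski closure of the image of $\rho$ contains all translations by the complex homology of the non-constant factors of $\A$.
\end{thm}

Indeed, the identity component $G$ of this closure is normal in the generic Mumford--Tate group of the $1$-motive defined by $P$ (\cite{An} Theorem 1). The latter group contains all translations (\cite{An} Proposition 1). So $G$ contains the translations by $(h-1)\Lambda_\C$, for $h$ in the linear part of $G$. By semisimplicity and the theorem of the fixed part \cite{De}, these spaces span the homology of the non-constant factors.

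\section{The proof of Theorem \ref{main}: four steps}

The argument runs as follows.
\begin{itemize}
\item[(0)] Statement ii. follows from statement i. (Proposition \ref{step0}).
\item[(1)] If i. fails, then a generating section approaches \textbf{one real subgroup} of codimension at least $d+\delta$ (Proposition \ref{step1}).
\item[(2)] If a real subgroup $U$ has $\deg e_U=0$, there is a quotient in which \textbf{the dimension drops more than the codimension} (Proposition \ref{step2}).
\item[(3)] If the degree is positive and one equation is to spare, then the section cannot approach the real subgroup (Proposition \ref{step3}).
\end{itemize}
An induction on $d$ then combines (2) and (3).

\medskip
\noindent\fbox{Part (0)} This is the usual passage from $V$ to $V\times\gamma$, as in \cite{V1}.

\begin{propo}\label{step0}
Theorem \ref{main} i. implies Theorem \ref{main} ii.
\end{propo}

\begin{proof}
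For each $a$, choose among the $\B_a$-coordinates of $\gamma_1,\dots,\gamma_l$ a maximal set which is linearly independent over $\End(\B_a)$. Together they form a generating section $\gamma$ of a scheme $\A^\gamma=\prod\B_a^{l_a}$. The scheme $\A\times_S\A^\gamma$ has the same $\delta$ as $\A$. Put
$$V'=\{(x,\gamma(\pi x)):x\in V\}.$$
Suppose that $\phi(x)+\phi'(\gamma(\pi x))=0$ on $V$. Then $\phi=0$ because $V$ is transverse, and then $\phi'=0$. So $V'$ is weak-transverse, of dimension $d$.

Let $x=b+y+\xi\in V_{K,\gamma}$ lie over $s$, with $b\in B$, $y\in\Gamma$ and $\xi\in\Oh_\eps$. There are an integer $N\ge1$ and a homomorphism $\psi:\A^\gamma\to\A$ with $Ny=\psi(\gamma(s))$. Let $B'$ be the identity component of $\{(w,w'):Nw-\psi w'\in B\}$. Then $\cod B'=\cod B$, and $(x-\xi,\gamma(s))$ lies in $B'$ up to torsion. Hence $x\mapsto(x,\gamma(\pi x))$ maps $\Sigma_r(V_{K,\gamma},\Gamma_\eps)$ into $\Sigma_r(V'_{K'},\Oh_\eps)$, where $K'=K\sqrt{l+1}$.
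\end{proof}

\noindent\fbox{Part (1)} To $V$ we attach the pointed family $(X,\A\times_SX,P)$, where $X$ is the smooth locus of $V$ and $P$ is the tautological section. It has the same endomorphisms and the same $\delta$ as $\A$. If $V$ is weak-transverse, then $P$ is generating.

\begin{propo}\label{step1}
Suppose that $\Sigma_r(V_K,\Oh_\eps)$ is Zariski dense in $V$ for all $\eps>0$. Then $P$ approaches a real subgroup of codimension at least $r$.
\end{propo}

\begin{proof}
Choose a generic sequence $x_n\in V_K\cap(B_n+\Oh_{1/n})$ with $\cod B_n\ge r$. The projectors of $\Rr$ form a compact set on which the ranks are locally constant. So on a subsequence $e_{B_n}\to e_U$, with $\cod U\ge r$. By Lemma \ref{norm} i.,
$$\|e_Ux_n\|\le\|e_{B_n}x_n\|+|e_U-e_{B_n}|\,\|x_n\|\le\frac1n+K|e_U-e_{B_n}|\longrightarrow0. \qedhere$$
\end{proof}

\noindent\fbox{Part (2)}

\begin{propo}\label{step2}
Let $(X,\A,P)$ be a pointed family with $d\ge1$ and $P$ generating. Let $U$ be a real subgroup with $\deg e_U=0$. Then there is an abelian subscheme $H$ such that
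$$0\le\cod U-\cod(U+H)<d-d(H).$$
\end{propo}

\begin{proof}
If $d(0)<d$, take $H=0$. Otherwise the classifying map $f:X\to\mathfrak A_g$ of $(\A,P)$ is generically finite onto its image. Fix $\iota$.

The set where $d(e_U\beta)$ has maximal rank is open and non-empty. So it contains a point $x\in X_\iota(\C)$ which lies on no proper subvariety defined over $\Qb$. This $x$ is a geometric generic point of $X$, and therefore:
\begin{itemize}
\item $f$ is an immersion at $x$;
\item each abelian subvariety of $\A_x$ is the fibre of an abelian subscheme;
\item $P(x)$ lies in no proper algebraic subgroup of $\A_x$;
\item for each $H$, the fibre of $f_H$ through $x$ has dimension $d-d(H)$.
\end{itemize}

Since $\deg e_U=0$, the form $\omega_{e_U}^d$ vanishes identically. By \eqref{betti} and the constant rank theorem, the level set of $e_U\beta$ in a small neighbourhood of $x$ is a connected submanifold $Z$ with non-zero complex tangent spaces. So $Z$ is a complex submanifold and $\dim Z\ge1$. Let $Y$ be its Zariski closure in $X_\C$. Apply Theorem \ref{gao} to $\tilde Z=(z,\tau)(Z)$. We obtain
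$$\tilde Z^{\rm bi}=(\beta(x)+W)\times\mathcal D,$$
and $W$ is the real homology of an abelian subscheme $H$ of $\A$.

Let $\mathcal D_0\subset\Hg_g$ be the connected component through $\tau(x)$ of the locus where $\End(\A)$ acts $\C$-linearly. The set $\R^{2g}\times\mathcal D_0$ is bi-algebraic and contains $\tilde Z$, so $\mathcal D\subset\mathcal D_0$. Hence $W'=W\cap\ker e_U$ is a complex subspace for every $\tau\in\mathcal D$. It follows that $(\beta(x)+W')\times\mathcal D$ is complex algebraic in the coordinates $(z,\tau)$, of dimension $\frac12\dim_\R W'+\dim\mathcal D$. It contains $\tilde Z$. The inequality of Theorem \ref{gao} now gives
\begin{equation}\label{ax}
\dim Y-\dim Z\ge\tfrac12(\dim_\R W-\dim_\R W')=\cod U-\cod(U+H).
\end{equation}

It remains to bound $\dim Y$. Up to torsion, $P(x)$ lies in $H_x+C_{\tau(x)}$. So this group is $\A_x$, and then $H_\tau+C_\tau=A_\tau$ for all $\tau\in\mathcal D$. Thus $\A/H$ is isotrivial along $Z$. The image of $P$ in $\A/H$ has constant Betti coordinates along $Z$, because $\beta(Z)\subset\beta(x)+W$. So $f_H$ is constant on $Z$, and hence on $Y$. Therefore $\dim Y\le d-d(H)$. We conclude by \eqref{ax}, since $\dim Z\ge1$.
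\end{proof}

\section{The proof of Theorem \ref{main}: Part (3)}

In this section $(X,\A,P)$ is a pointed family with $d\ge1$.

\subsection{Equidistribution for real polarizations}
We need the equidistribution theorem of \cite{YZ} for real $\alpha$. The usual variational argument gives it, because its error term is locally uniform in $\alpha$.

\begin{propo}\label{equi}
Let $\alpha\ge0$ in $\Rr$ have $\deg\alpha>0$. Let $(x_n)$ be a generic sequence with $h_\alpha(x_n)=o(h_X(x_n))$. Then:
\begin{enumerate}
\item[i.] $h_X(x_n)$ is bounded, and so $h_\alpha(x_n)\to0$;
\item[ii.] for every $\iota$, the Galois orbits of the $x_n$ over $k$ are equidistributed in $X_\iota(\C)$ for the measure $\mu_\alpha=\omega_\alpha^d/\deg\alpha$.
\end{enumerate}
\end{propo}

\begin{proof}
Below, $\alpha'$ is a rational positive definite symmetric element close to $\alpha$, and $1$ is the identity of $\Rr$.

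i. By Theorem \ref{yz} ii., there is a rational $\eta>0$ such that $\vol(\tilde L_{\alpha'}-\eta\tilde L_1)>0$ for all $\alpha'$ close enough to $\alpha$. Take such an $\alpha'$ with $|\alpha'-\alpha|\le\eta$. By Theorem \ref{yz} iii.,
$$h_\alpha\ge h_{\alpha'}-\eta h_1\ge c\,h_X-c'$$
on a dense open set. This proves i.

ii. Let $\varphi$ be a smooth real function with compact support on $X_\iota(\C)$, and let $\varphi_n$ be its mean on the orbit of $x_n$. Let $\bar\Oh(\varphi)$ be the trivial bundle, with the metric at $\iota$ for which the height of a point is the mean of $\varphi$ on its orbit. Then $\bar\Oh(\varphi)=\bar N_1-\bar N_2$ with $\bar N_1,\bar N_2$ nef. Let $\bar C$ be the trivial bundle with a constant metric of height $1$.

For small rational $\lambda>0$, apply Theorem \ref{yz} ii. to $\bar L_{\alpha'}+\bar C+\lambda\bar N_1$ and $\lambda\bar N_2$. Since $\bar L_{\alpha'}^{d+1}\ge0$, we get
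$$\widehat{\vol}\big(\bar L_{\alpha'}+\bar C+\lambda\bar\Oh(\varphi)\big)\ge(d+1)\Big(\deg\alpha'+\lambda\int\varphi\,\omega_{\alpha'}^d\Big)-c_1\lambda^2 .$$
Intersection numbers are multilinear, so one constant $c_1$ works for all $\alpha'$ near $\alpha$. The right side is positive for small $\lambda$, uniformly in $\alpha'$. Theorem \ref{yz} iv. gives
$$\liminf_n\big(h_{\alpha'}(x_n)+\lambda\varphi_n\big)\ge\lambda\int\varphi\,d\mu_{\alpha'}-c_2\lambda^2,$$
with $c_2$ independent of $\alpha'$. By i. and \eqref{compare}, $\hat h(P(x_n))$ is bounded. So $\limsup h_{\alpha'}(x_n)\ll|\alpha'-\alpha|$. Let $\alpha'\to\alpha$, divide by $\lambda$, and let $\lambda\to0$. We obtain $\liminf\varphi_n\ge\int\varphi\,d\mu_\alpha$. The same holds for $-\varphi$.
\end{proof}

\subsection{The measure sees a moving factor}
A real factor of a non-constant $\B_a$ can have a constant period map. This depends on the embedding $\iota$, which we are free to choose.

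\begin{lem}\label{place}
Let $t$ be a non-constant type, and let $e$ be the projector onto a line of $M_t$. Then there is an $\iota$ for which $\tau_e$ is not constant.
\end{lem}

\begin{proof}
Let $t$ belong to $\B_a$. It corresponds to an embedding $\sigma:k_0\to\R$ of the maximal totally real subfield $k_0$ of the centre of $\End(\B_a)\otimes\Q$. The relative de Rham homology of $\B_a^{n_a}$ splits as $\bigoplus_\nu\mathcal H_\nu$, where $\nu$ runs over the embeddings $k_0\to\Qb$. This splitting respects the Gauss--Manin connection and the Hodge filtration. As $\B_a$ is not constant, there is a $\nu$ for which the filtration of $\mathcal H_\nu$ is not horizontal.

Choose $\iota$ with $\iota\circ\nu=\sigma$. Then $\mathcal H_\nu\otimes_\iota\C$ is the de Rham bundle of the part of type $t$ of $\Lambda_\R$. The projectors onto lines of $M_t$ are conjugate in $\Rr$. So this real variation of Hodge structure is a sum of copies of $e\Lambda_\R$. Hence the Hodge filtration of $e\Lambda_\R$ is not horizontal.
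\end{proof}

\begin{propo}\label{rigid}
Let $P$ be generating. Let $e_0$ be the projector onto a line of a non-constant type, and let $\iota$ be such that $\tau_{e_0}$ is not constant. Let $e_1$ be a projector with $e_1e_0=0$ and $\deg e_1>0$. Then there is no constant $c$ such that
\begin{equation}\label{prop}
\omega_{e_0}\wedge\omega_{e_1}^{d-1}=c\,\omega_{e_1}^d\qquad\text{on }X_\iota(\C).
\end{equation}
\end{propo}

\begin{proof}
Assume \eqref{prop}. For $j=0,1$ we write $z_j,\tau_j,v_j,\omega_j$ for the objects attached to $e_j$, and we let $2r_j$ be the dimension of $\Lambda_j=e_j\Lambda_\R$.

\emph{Separating the variables.} For $x,y\in\tilde X$ put
$$\Delta_j=\tau_j(x)-\overline{\tau_j(y)},\qquad w_j=\Delta_j^{-1}\big(z_j(x)-\overline{z_j(y)}\big).$$
The symmetric matrix $\Delta_j$ is invertible, because its imaginary part is positive definite. Define
$$\Omega_j=-2\;{}^t\big(dz_j(x)-d\tau_j(x)\,w_j\big)\wedge\Delta_j^{-1}\big(\overline{dz_j(y)}-\overline{d\tau_j(y)}\,w_j\big)$$
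and $\Theta=\Omega_0\wedge\Omega_1^{d-1}-c\,\Omega_1^d$. In local coordinates $\Theta$ has a single coefficient, which is holomorphic in $x$ and antiholomorphic in $y$. By \eqref{betti}, $\Omega_j$ restricts to $\omega_j$ on the diagonal. So this coefficient vanishes for $y=x$, and hence $\Theta=0$ on all of $\tilde X\times\tilde X$.

\emph{Moving one variable by the monodromy.} The coefficient of $\Theta$ has the form $\theta(J(x),\overline{J(y)})$. Here $J$ is the $1$-jet of $(z_0,\tau_0,z_1,\tau_1)$, and $\theta$ is a rational function which is regular where $\Delta_0$ and $\Delta_1$ are invertible. The group
$$G=\prod_{j=0,1}\Lambda_{j,\C}\rtimes\Sp(\Lambda_{j,\C})$$
acts birationally on $\prod_j\C^{r_j}\times\Sym_{r_j}(\C)$ by the usual formulas, and so it acts on jets. The monodromy $\rho$ induces a homomorphism $\rho'$ to $G(\R)$.

Fix $x\in\tilde X$ and local coordinates at $x$. Transport them to each $\gamma x$ by the deck transformation $\gamma$. Then $J(\gamma x)=\rho'(\gamma)J(x)$. The rational function
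$$F(h)=\theta\big(hJ(x),\overline{J(x)}\big)$$
is regular on a Zariski open subset of $G$ which contains $G(\R)$ and all translations. It vanishes on the image of $\rho'$, because $\Theta$ vanishes at $(\gamma x,x)$. The space $\Lambda_0$ lies in the homology of a non-constant factor, and $e_1\Lambda_0=0$. By Theorem \ref{andre}, $F$ therefore vanishes at every translation
$$z_0\mapsto z_0+p+\tau_0q,\qquad z_1\mapsto z_1\qquad\qquad(p,q\in\C^{r_0}).$$

\emph{The effect of a translation.} Now $y=x$ and $\Delta_0=\tau_0-\bar\tau_0$. The translation does not change $\Omega_1$. It adds $d\tau_0\,q$ to $dz_0$ and $\Delta_0^{-1}(p+\tau_0q)$ to $w_0$. So the two vectors of $1$-forms in $\Omega_0$ become
$$v_0-d\tau_0\,\zeta\quad\text{and}\quad\bar v_0-\overline{d\tau_0}\,\zeta',
\qquad\text{where}\quad \zeta=\Delta_0^{-1}(p+\bar\tau_0q),\quad \zeta'=\Delta_0^{-1}(p+\tau_0q).$$
The linear map $(p,q)\mapsto(\zeta,\zeta')$ is bijective, so we can take $\zeta'=\bar\zeta$ with $\zeta$ arbitrary. Thus, at every point and for every $\zeta\in\C^{r_0}$,
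$$i\,{}^t(v_0-d\tau_0\,\zeta)\wedge(\im\tau_0)^{-1}\overline{(v_0-d\tau_0\,\zeta)}\wedge\omega_1^{d-1}=c\,\omega_1^d .$$
On a non-empty open set $\omega_1$ is positive definite. There the identity says that a hermitian norm of $v_0-d\tau_0\,\zeta$ does not depend on $\zeta$. This forces $d\tau_0=0$ on that open set. So $\tau_0$ is constant, a contradiction.
\end{proof}

\subsection{The non-degenerate case}

\begin{propo}\label{step3}
Let $P$ be generating, and let $U\subset U^+$ be real subgroups with $\deg e_{U^+}>0$. Assume one of the following:
\begin{itemize}
\item[(a)] $U_t\ne U^+_t$ for some non-constant type $t$;
\item[(b)] $U=U^+$, $\cod U>d$, and $U_t=M_t$ for all non-constant types $t$.
\end{itemize}
Then $P$ does not approach $U$.
\end{propo}

\begin{proof}
Suppose that $\|e_UP(x_n)\|\to0$ for a generic sequence. By \eqref{compare},
\begin{equation}\label{small}
h_{e_U}(x_n)=\hat h(e_UP(x_n))=o(h_X(x_n)).
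\end{equation}

\emph{Case (a).} Let $e_1=e_{U^+}$, and let $e_0$ be the projector onto a line of $U_t^+$ orthogonal to $U_t$. Then $e_1e_0=0$ and $e_0+e_1\le e_U$. Choose $\iota$ by Lemma \ref{place}. By \eqref{small}, Proposition \ref{equi} applies to $e_1+\lambda e_0$ for every $\lambda\in[0,1]$. The sequence does not depend on $\lambda$, so neither does the limit measure:
$$(\omega_{e_1}+\lambda\omega_{e_0})^d=\frac{\deg(e_1+\lambda e_0)}{\deg e_1}\;\omega_{e_1}^d .$$
The coefficient of $\lambda$ gives an identity \eqref{prop}. This contradicts Proposition \ref{rigid}.

\emph{Case (b).} Let $A_0$ be the product of the constant factors, and let $P_0:X\to A_0$ be the component of $P$. Then $e=e_U$ lies in $\End(A_0)\otimes\R$, and $h_e(x_n)\to0$ by Proposition \ref{equi} i. Fix any $\iota$. Let $X^\circ\subset X_\iota(\C)$ be the dense open set where $\omega_e>0$. For $x\in X^\circ$, the space
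$$T_x=e\,dP_0(T_xX)\subset e\Lie A_0$$
has dimension $d$.

Over $X\times X$ consider the constant scheme $A_0^2$ with the section $(P_0(x),P_0(y))$, and the elements
$$\alpha=\begin{pmatrix}e&0\\0&e\end{pmatrix},\qquad
\alpha^*=\begin{pmatrix}2e&-e\\-e&2e\end{pmatrix}.$$
They satisfy $\alpha\le\alpha^*\le3\alpha$ and $\deg\alpha>0$. From the pairs $(x_m,x_n)$ we extract a generic sequence on which $h_\alpha$ tends to $0$. By Proposition \ref{equi}, the function $\omega_{\alpha^*}^{2d}/\omega_\alpha^{2d}$ is constant on $X^\circ\times X^\circ$.

Its value at $(x,y)$ is the determinant of the hermitian form $|\xi|^2+|\xi'|^2+|\xi-\xi'|^2$ on $T_x\oplus T_y$ with respect to $|\xi|^2+|\xi'|^2$. This determinant equals
$$\prod_{i=1}^d(4-\sigma_i^2),$$
where $\sigma_i\in[0,1]$ are the singular values of the orthogonal projection $T_x\to T_y$. For $x=y$ it is $3^d$. Hence always $\sigma_1=\dots=\sigma_d=1$, and $T_x$ is a fixed space $T$.

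Let $H_0\subset A_0$ be the abelian subvariety generated by $P_0(X)-P_0(X)$. Its Lie algebra is spanned by the spaces $dP_0(T_xX)$ with $x\in X^\circ$. So $e\Lie H_0=T$. Let $H$ be the product of $H_0$ and of the non-constant factors. Then $d(H)=0$ and $\cod(U+H)=\cod U-d>0$. Lemma \ref{descend} now contradicts Lemma \ref{norm} ii.
\end{proof}

\section{The proof of Theorem \ref{main}: conclusion}

\subsection*{The induction}
We set aside one equation of each wild type. Define the \emph{reduced codimension} of a real subgroup by
$$\cod^\flat U=\sum_{t\text{ tame}}b_t\dim(M_t/U_t)+\sum_{t\text{ wild}}b_t\max\big(0,\dim(M_t/U_t)-1\big).$$

\begin{thm}\label{real}
Let $(X,\A,P)$ be a pointed family with $P$ generating. Then $P$ approaches no real subgroup $U$ with $\cod U>d$ and $\cod^\flat U\ge d$.
\end{thm}

\begin{proof}
Take a counterexample with $d$ minimal. By Lemma \ref{norm} ii., $d\ge1$. We construct $U^+\supset U$ which satisfies (a) or (b) of Proposition \ref{step3}, and such that
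\begin{equation}\label{plus}
\cod U^+\ge d,\qquad \cod^\flat(U+H)\ge\cod(U^++H)\quad\text{for all abelian subschemes }H .
\end{equation}

\emph{Case 1: $U_t\ne M_t$ for some wild type.} For each wild $t$ with $U_t\neq M_t$, choose a vector of $M_t$ which avoids all those spaces $U_t+H_t$ that are different from $M_t$. This is possible because there are only countably many $H$. Let $U^+$ be spanned by $U$ and these vectors. Then $\cod(U^++H)=\cod^\flat(U+H)$ for all $H$. For $H=0$ this gives $\cod U^+\ge d$. Condition (a) holds.

\emph{Case 2: $U_t=M_t$ for all wild types, but not for all non-constant types.} Obtain $U^+$ by adding to $U$ one line of a non-constant type. By \eqref{bt}, $\cod U^+=\cod U-1\ge d$. Further $\cod^\flat(U+H)=\cod(U+H)\ge\cod(U^++H)$. Condition (a) holds.

\emph{Case 3: $U_t=M_t$ for all non-constant types.} Take $U^+=U$. Then \eqref{plus} and condition (b) hold.

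As $P$ approaches $U$, Proposition \ref{step3} shows that $\deg e_{U^+}=0$. Proposition \ref{step2}, applied to $U^+$, gives an $H$ with $d(H)<d$ and
$$\cod(U^++H)>\cod U^+-d+d(H).$$
By \eqref{plus} we deduce
$$\cod(U+H)\ge\cod^\flat(U+H)\ge\cod(U^++H)>d(H).$$
In particular $H\ne\A$. Lemma \ref{descend} then gives a counterexample of dimension $d(H)<d$. This contradicts the minimality of $d$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
By Proposition \ref{step0}, only i. has to be proved. Suppose that it fails for every $\eps>0$. By Proposition \ref{step1}, the generating section attached to $V$ approaches a real subgroup $U$ with $\cod U\ge d+\delta>d$. By \eqref{bt},
$$\cod^\flat U\ge\cod U-\sum_{t\text{ wild}}b_t\ge\cod U-\delta\ge d .$$
This contradicts Theorem \ref{real}.
\end{proof}

\begin{remark}
Suppose that the sum in the definition of $\delta$ could be replaced by a maximum. Let $\A$ have no constant factor, and let $V$ be weak-transverse with $d<\dim\A$. Applying the improved theorem to $V^N\subset\A^N$ over $S^N$, for large $N$, would give the relative Bogomolov Conjecture for $V$. So this improvement is at least as hard as that conjecture for such schemes.
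\end{remark}

\subsection*{Uniformity}
We deduce Theorem \ref{unif} by taking many points at once. This way of obtaining uniformity from a statement on families is standard; see for instance \cite{DGH}.

\begin{proof}[{\bf Proof of Theorem \ref{unif}}]
Suppose that the theorem fails for $\eps=1/n$ and $\Delta=n$, for every $n$. Let $E_n,V_n,\Gamma_n$ be the counterexamples and $F_n$ the corresponding subsets of $V_n$. We view $E_n$ as the fibre at a point $s_n$ of the universal elliptic curve $\mathcal E$ of level $3$. We may assume that $d=\dim V_n$ is constant, and that the coordinates of $\Gamma_n$ span in $E_n(\Qb)\otimes\Q$ a space of constant dimension $l\le gs$. Choose $\gamma_n\in E_n^l$ whose coordinates form a basis of this space. After dividing by an integer, $\|\gamma_n\|\le1$.

Let $\Omega$ be the ultrapower of $\Qb$ for a non-principal ultrafilter on the indices. `Almost all' refers to this ultrafilter. The sequences define over $\Omega$ a point $s_\infty$, a curve $E=\mathcal E_{s_\infty}$ without C.M., and a point $\gamma\in E^l$. As the degrees are bounded, they also define an irreducible variety $V\subset E^g$ of dimension $d$. All these are defined over an algebraically closed field $\Omega_0\supset\Qb$ of finite transcendence degree $d_0$.

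The ultraproduct $F$ of the $F_n$ is Zariski dense in $V$, by the choice of the $F_n$. Ultraproducts are countably saturated. So $F$ contains a generic point of $V$ over any countable subfield of $\Omega$ containing $\Omega_0$. Put $N=d_0+1$. Choose $x_1,\dots,x_N\in F$ such that $x_i$ is generic over $\Omega_0(x_1,\dots,x_{i-1})$.

Let $V'$ be the locus over $\Qb$ of $x=(x_1,\dots,x_N,\gamma)$. It lies in a power of $\mathcal E$ over the locus of $s_\infty$, and
$$\dim V'\le d_0+Nd<N(d+1).$$
Consider an integral relation $\sum\phi_i(x_i)+\phi'(\gamma)=0$. The last non-zero $\phi_i$ would be constant on $V$, and hence on almost all $V_n$. This is impossible, as the $V_n$ are transverse. So all $\phi_i$ vanish, and then $\phi'=0$. Thus $V'$ is weak-transverse.

Let $\eps>0$ and $K'=NK+1$. By the argument of Proposition \ref{step0}, almost all terms of a sequence representing $x$ lie in $\Sigma_{N(d+1)}(V'_{K'},\Oh_\eps)$. Almost all of them avoid any given proper closed subset of $V'$. So this set is dense in $V'$ for every $\eps>0$. This contradicts Theorem \ref{main} i., since $\delta=1$ here.
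\end{proof}

\section{A special case of Conjecture \ref{conj}}

Under condition \eqref{star} the height is bounded by itself. This is Ge's theorem \cite{Ge}, which extends that of Habegger \cite{Hab}. We recover the form we need from Propositions \ref{step2} and \ref{equi}. Let $(X,\A,P)$ be the pointed family attached to $V$.

\begin{lem}\label{pos}
Let $V$ be weak-transverse of dimension $d\ge1$ and satisfy \eqref{star}. Then $\deg e_U>0$ for every real subgroup $U$ with $\cod U\ge d$.
\end{lem}

\begin{proof}
Otherwise Proposition \ref{step2} gives an $H$ with $d(H)<d$ and
$$\cod H\ge\cod(U+H)>\cod U-d+d(H)\ge d(H).$$
This contradicts \eqref{star}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{nondeg}}]
If $d=0$, then $S$ is a point and the claim is part of Theorem \ref{main}. Let $d\ge1$, and suppose that the claim fails for every $\eps>0$. Choose a generic sequence $x_n\in X\cap(B_n+\Oh_{1/n})$ with $\cod B_n\ge d+\delta'$. On a subsequence $e_{B_n}\to e_U$, with $\cod U\ge d+\delta'$. By Lemma \ref{norm} i. and \eqref{compare},
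$$\hat h(e_Ux_n)\le2\hat h(e_{B_n}x_n)+2|e_U-e_{B_n}|^2\,\hat h(x_n)
\ll\Big(\frac1{n^2}+|e_U-e_{B_n}|^2\Big)h_X(x_n).$$
By Lemma \ref{pos}, $\deg e_U>0$. So Proposition \ref{equi} i. shows that $h_X(x_n)$ is bounded and that $\hat h(e_Ux_n)\to0$. Hence $P$ approaches $U$.

If $U_t=M_t$ for all non-constant types, put $U^+=U$. Otherwise obtain $U^+$ by adding to $U$ one line of a non-constant type $t$. By \eqref{bt} we have $b_t\le\delta'$. In both cases $\cod U^+\ge d$, so $\deg e_{U^+}>0$ by Lemma \ref{pos}. This contradicts Proposition \ref{step3}.
\end{proof}

\end{document}
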